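\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title[Hochschild cohomology of smooth functions]{Hochschild cohomology of smooth functions and discontinuous star products}
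\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hochschild cohomology, smooth functions, star products, injective modules}
\subjclass{Primary 16E40, 53D55; Secondary 12H05, 46E25}

\begin{document}

\begin{abstract}
The Hochschild--Kostant--Rosenberg theorem for the ring of smooth functions on a manifold is known for differential, for local and for continuous cochains. We show that for arbitrary cochains it fails, on every manifold of positive dimension and in every degree at least two. We then construct deformations to all orders along the new classes. Every differential star product on complex valued functions can be modified, starting in any given order, into $2^{2^{\aleph_0}}$ inequivalent star products, none of which is equivalent to a continuous one. Hence the classification theorems of deformation quantization are false without a continuity hypothesis, already for the symplectic plane.
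\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a smooth manifold of dimension $n\ge 1$, $\kk$ is $\RR$ or $\CC$, and $A=C^\infty(M,\kk)$. The cardinality of the continuum is denoted by $\cont$.

\medskip

The formal deformations of $A$ are governed by the Hochschild complex
\begin{equation}\label{eq:complex}
C^p(A,A)=\Hom_\kk(A^{\otimes p},A).
\end{equation}
Antisymmetrization defines a split surjection from its cohomology onto the polyvector fields,
\begin{equation}\label{eq:hkr}
\Alt:\HH^p(A,A)\longrightarrow \XX^p(M).
\end{equation}
This map is bijective for $p\le 1$, since every derivation of $A$ is a vector field. For smooth affine algebras the analogous map is bijective in all degrees \cite{HKR}. The same holds for rings of formal power series, by a theorem of Shaul \cite{Shaul} which imposes no continuity on the cochains.

For smooth functions the known results concern subcomplexes of \eqref{eq:complex}. The map \eqref{eq:hkr} becomes bijective if one admits only differential cochains \cite{Vey,GR}, only local cochains \cite{CGD}, or only continuous cochains \cite{Nadaud,Pflaum}; the last result goes back to Connes \cite{Connes}. Accordingly the continuous and the differential deformation theories of $A$ agree \cite{Pinczon}. It is in this framework that star products \cite{BFFLS} have been classified, by formal series in $H^2(M)$ in the symplectic case \cite{BCG,Deligne,NT}, and by formal Poisson structures in general \cite{Kontsevich}.

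These results leave two questions. Is \eqref{eq:hkr} bijective for the full complex \eqref{eq:complex}? Is every star product equivalent to a differential one? To our knowledge both have remained open. We answer both in the negative. For the first question we prove (Theorem \ref{thm:hh}):
\begin{itemize}
\item For every $p\ge 2$ the kernel of \eqref{eq:hkr} has dimension $2^{\cont}$, over $\RR$ as well as over $\CC$. In particular $\HH^p(A,A)\neq 0$ for all $p>n$.
\end{itemize}
This does not yet answer the second question. The new classes could be obstructed, and one might expect a nondegenerate Poisson bracket to obstruct all of them. We show (Theorem \ref{thm:star} and Corollary \ref{cor:poisson}):
\begin{itemize}
\item Let $\kk=\CC$, let $\star$ be any differential star product and let $N\ge1$. There are $2^\cont$ pairwise inequivalent star products which agree with $\star$ modulo $\hbar^N$ and which are not isomorphic to any continuous star product.
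\item In particular every Poisson structure has exactly $2^\cont$ equivalence classes of quantizations over $\CC$. For the symplectic plane the differential theory has only one.
\end{itemize}
For real valued functions our result on star products is less complete (Theorem \ref{thm:real}):
\begin{itemize}
\item The first of these two statements holds for $\kk=\RR$ if $\star$ is the pointwise product near some point. In particular $C^\infty(M,\RR)$ has $2^\cont$ inequivalent commutative formal deformations.
\end{itemize}
We do not decide whether every real, or every Hermitian, star product on a symplectic manifold is equivalent to a differential one (see Remark \ref{rem:real}).

\medskip

Our setting is related to the work of Lowen and Van den Bergh \cite{LVdB}. They develop a Hochschild theory of ringed spaces in which cochains carry no topology. Its main idea is to transfer the deformation problem to the injective objects, and it comes with a Mayer--Vietoris sequence. Our construction loosely resembles both devices. We regard $M$ as glued from a punctured manifold $\Mo=M\setminus\{o\}$ and the formal neighbourhood of $o$. On the overlap we find injective modules, we deform the gluing map inside these modules, and we pass to $M$ by a connecting homomorphism. We also obtain information on the ringed space $(M,C^\infty_M)$, which is not treated in \cite{LVdB} (Corollary \ref{cor:ringed}).

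The simplest instance is $M=\RR$ and $p=2$. Choose a derivation of the field $\RR((x))$ over $\RR(x)$ which sends $e^x$ to $1/x$. Taking Taylor series and then polar parts, we get a nonzero derivation
\[
A\longrightarrow \RR((x))/\RR[[x]]=A[1/x]/A
\]
which kills $x$. It does not lift to a derivation $A\to A[1/x]$, because such a lift would be a vector field with a smooth coefficient. Its image in $\HH^2(A,A)$ is therefore a nonzero symmetric class.

In higher dimension polar parts are not available. For star products we also need derivations which commute with all partial derivatives. Both difficulties are resolved in \S\ref{sec:packets}. There we construct modules of rapidly oscillating functions concentrated near $o$, taken modulo smooth functions, on which \emph{every} nonzero differential operator with power series coefficients is invertible. These modules are injective over the ring of differential operators. In \S\ref{sec:field} we deduce that all obstructions vanish.

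\medskip

Several ingredients are classical. That $A$ has more K\"ahler differentials than $1$-forms is well known (see \cite{Osborn}). This makes the algebraic Hochschild \emph{homology} of $A$ large, but the extra differentials are invisible to maps into $A$, and for formal power series they contribute nothing to cohomology. The use of transcendence bases and divisible modules to produce discontinuous maps is standard in automatic continuity theory \cite{Dales}, and algebraic splittings of extensions of Banach algebras are studied in \cite{BDL}. The action of differential operators on the K\"ahler differentials of a differential field is due to Johnson \cite{Johnson}. The analysis in \S\ref{sec:packets} is an elementary form of the WKB method, combined with Borel summation. We use the axiom of choice, but no further set theoretic hypothesis.

\section{Preliminaries, conventions and notations}

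\subsection{Manifolds and functions}\label{sec:conv}
Manifolds are Hausdorff, second countable and without boundary. The algebra $A$ has its usual Fr\'echet topology. We fix a point $o\in M$ and real functions $x_1,\dots,x_n\in A$ which form a chart centred at $o$. We also fix a small coordinate ball $O$ around $o$, relatively compact in this chart. We write $\partial_j=\partial/\partial x_j$ and use multi-indices $\mu,\nu$.

Put $\Ah=\kk[[x_1,\dots,x_n]]$ and let $K$ be its field of fractions. The Taylor map $A\to\Ah$, $f\mapsto \hat f$, is surjective by Borel's theorem. Its kernel $I$ is the ideal of functions which are \emph{flat} at $o$.

Since $n\ge 1$, restriction to $\Mo=M\setminus\{o\}$ is injective. We view $A$ as a subring of $C^\infty(\Mo)$, and we have an exact sequence of $A$-modules
\begin{equation}\label{eq:Q}
0\longrightarrow A\longrightarrow C^\infty(\Mo)\longrightarrow Q\longrightarrow 0 .
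\end{equation}

\subsection{Hochschild cochains}\label{sec:cochains}
An $A$-module $L$ is regarded as a symmetric bimodule. We put $C^p(A,L)=\Hom_\kk(A^{\otimes p},L)$, and we denote the Hochschild differential by $\delta$ and the cohomology by $\HH^p(A,L)$. Thus for $p=1$
\[
(\delta U)(f,g)=fU(g)-U(fg)+U(f)g .
\]
For $c\in C^p(A,L)$ put
\[
(\Alt c)(f_1,\dots,f_p)=\sum_{\tau\in S_p}\sgn(\tau)\,c(f_{\tau(1)},\dots,f_{\tau(p)}).
\]
We need the following standard facts (see \cite{HKR,Loday}). Every multiderivation is a cocycle. The operator $\Alt$ kills coboundaries and takes cocycles to alternating multiderivations.

If $G\subset M$ is open, then an alternating multiderivation of $A$ with values in $C^\infty(G)$ is a polyvector field on $G$. Indeed, evaluation at a point of $G$ gives a point derivation in each argument. Taking $G=M$ we obtain the split surjection \eqref{eq:hkr}.

\subsection{Star products}
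A \emph{star product} is an associative $\kk[[\hbar]]$-bilinear product on $A[[\hbar]]$, with unit $1$, of the form
\[
f\star g=\sum_{r\ge0}\hbar^rC_r(f,g)\qquad(f,g\in A),
\]
where $C_r\in C^2(A,A)$ and $C_0(f,g)=fg$. Its \emph{Poisson bracket} is $\Alt C_1$.

We call $\star$ \emph{continuous} if every $C_r$ is continuous, and \emph{differential} if every $C_r$ is locally a bidifferential operator of finite order. Differential star products are continuous, and they extend to $C^\infty(\Mo)[[\hbar]]$. An \emph{equivalence} of star products is an algebra isomorphism of the form $\id+\sum_{r\ge1}\hbar^rS_r$, where the $S_r:A\to A$ are arbitrary linear maps.

\subsection{A regularity lemma}
The following lemma will allow us to recognize discontinuous deformations. Its first part is well known, at least for differential cochains (compare \cite{GR}).

\begin{lemma}\label{lem:reg}
Let $G$ be $M$ or $\Mo$, and let $U:A\to C^\infty(G)$ be a linear map. Assume that $\delta U$ is the restriction to $G$ of a continuous cochain $c\in C^2(A,A)$.
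\begin{enumerate}
\item If $G=M$ then $U$ is continuous.
\item If $G=\Mo$ and $U(x_j)\in A$ for all $j$, then $U(A)\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n\in A$ be real functions which identify an open set $B'\subset M$ with a ball, and let $B$ be a smaller concentric ball. In case (2) we take $z_j=x_j$ and $B'=O$. Choose $\chi\in A$ with compact support in $B'$ and equal to $1$ near $\overline B$. Choose $\rho\in A$ which vanishes on $B$ and satisfies $\rho(1-\chi)=1-\chi$. For $f\in A$ and $b\in B$ define $f_0^b,\dots,f_n^b\in A$ by
\[
f_0^b=(1-\chi)(f-f(b)),\qquad
f_j^b(q)=\chi(q)\int_0^1\frac{\partial f}{\partial z_j}(b+s(q-b))\,ds .
\]
Then
\[
f=f(b)+\sum_{j=1}^n(z_j-z_j(b))f_j^b+\rho f_0^b .
\]
We apply $U$ and evaluate at $b\in B\cap G$. Using $U(gh)=gU(h)+U(g)h-c(g,h)$ and $U(1)=c(1,1)$ we find
\begin{align*}
U(f)(b)={}&f(b)\,c(1,1)(b)+\sum_j\frac{\partial f}{\partial z_j}(b)\bigl(U(z_j)-z_jc(1,1)\bigr)(b)\\
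&-\sum_j\bigl(c(z_j,f_j^b)-z_jc(1,f_j^b)\bigr)(b)-c(\rho,f_0^b)(b).
\end{align*}
Each map $f\mapsto(b\mapsto f_j^b)$ is continuous from $A$ to $C^\infty(B,A)=C^\infty(B\times M)$. The continuous operators $c(z_j,-)$, $c(1,-)$ and $c(\rho,-)$ act continuously on this space, and restriction to the diagonal is continuous. In both cases of the lemma $U(z_j)$ is smooth on $B$. Hence the right hand side is a smooth function of $b\in B$ which depends continuously on $f$. This proves (2). It also proves (1), since the balls $B$ cover $M$.
\end{proof}

\section{Injective modules of wave packets}\label{sec:packets}

In this section $k$ denotes a non-negative integer. If $\kk=\RR$ then only $k=0$ is allowed.

\subsection{Formal wave packets}
Fix real numbers $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ which are linearly independent over $\QQ$ and satisfy
\[
0<\alpha_j<\beta_j .
\]
Let $Y=[1,2]^n\subset\RR^n$, with coordinates $y_1,\dots,y_n$. Let $\mathcal S$ be the set of formal series
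\[
s=\sum_{\gamma\in\RR}s_\gamma(y)\,\eps^\gamma ,
\]
where each $s_\gamma\in C^\infty(\RR^n,\kk)$ has support in $Y$, and where for every $C\in\RR$ only finitely many $s_\gamma$ with $\gamma\le C$ are nonzero. This is a commutative ring without unit. The \emph{order} of $s\neq0$ is the least $\gamma$ with $s_\gamma\ne0$. The ring $\mathcal S$ is complete for the filtration by order.

Let $V_k$ be a copy of $\mathcal S$, whose elements we write as $s\,e_k$. We define products $V_k\times V_l\to V_{k+l}$ by $(se_k)(s'e_l)=ss'e_{k+l}$, and we put
\begin{equation}\label{eq:action}
\begin{aligned}
f\cdot(se_k)&=f(\eps^{\alpha_1}y_1,\dots,\eps^{\alpha_n}y_n)\,s\,e_k\qquad(f\in\Ah),\\
\partial_j(se_k)&=\Bigl(\eps^{-\alpha_j}\frac{\partial s}{\partial y_j}+ik\,\eps^{-\beta_j}s\Bigr)e_k .
\end{aligned}
\end{equation}
The first formula makes sense because all $\alpha_j$ are positive. The products are $\Ah$-bilinear. The operators $\partial_j$ commute, and they satisfy the Leibniz rule for the products and for the action of $\Ah$. In particular $V_k$ is a module over the ring $\Ah[\partial]$ of differential operators with coefficients in $\Ah$.

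\subsection{Injectivity}
Let $D=K[\partial_1,\dots,\partial_n]$ be the ring of differential operators with coefficients in $K$. All $D$-modules are left modules.

\begin{lemma}\label{lem:elliptic}
Every nonzero element of $\Ah$ acts bijectively on $V_k$. If $k\ge1$ then every nonzero element of $\Ah[\partial]$ acts bijectively on $V_k$.
\end{lemma}

\begin{proof}
Let $P=\sum p_{\mu\nu}x^\mu\partial^\nu$ be nonzero, with $p_{\mu\nu}\in\kk$. Only finitely many $\nu$ occur, and in the first assertion only $\nu=0$ occurs. By \eqref{eq:action} the monomial $x^\mu\partial^\nu$ acts on $\mathcal S$ as
\[
\eps^{\mu\cdot\alpha-\nu\cdot\beta}\,y^\mu\prod_j\Bigl(ik+\eps^{\beta_j-\alpha_j}\frac{\partial}{\partial y_j}\Bigr)^{\nu_j}.
\]
The numbers $\mu\cdot\alpha-\nu\cdot\beta$ with $p_{\mu\nu}\neq0$ are pairwise distinct, and only finitely many of them lie below any given bound. Let $\gamma$ be the least one, attained at $(\mu,\nu)$. Multiplication by $y^\mu$ is invertible on functions supported in $Y$. Since $\beta_j>\alpha_j$, the operator $P$ acts as
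\[
p_{\mu\nu}(ik)^{|\nu|}\,\eps^\gamma y^\mu\,(1+R),
\]
where $R$ raises the order by at least a fixed positive number. The scalar $p_{\mu\nu}(ik)^{|\nu|}$ is nonzero, and $1+R$ has the inverse $\sum_l(-R)^l$.
\end{proof}

It follows that $V_k$ is a vector space over $K$. The products are $K$-bilinear and the Leibniz rule extends to $K$, so $V_k$ is a $D$-module.

\begin{proposition}\label{prop:inj}
For $k\ge1$ the $D$-module $V_k$ is injective.
\end{proposition}

\begin{proof}
The ring $D$ is a noetherian domain. Hence it has a division ring of fractions $\mathcal D$, which is flat over $D$ \cite[Ch.~1, 2]{MR}. Every nonzero element of $D$ has the form $f^{-1}P$ with $f\in\Ah$ and $P\in\Ah[\partial]$, so it acts bijectively on $V_k$. Thus $V_k$ is a $\mathcal D$-module, and the functor
\[
\Hom_D(-,V_k)=\Hom_{\mathcal D}(\mathcal D\otimes_D-,V_k)
\]
is exact.
\end{proof}

\subsection{Realization by functions}
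Put $\eps_m=\eta^m$ for $m\ge1$, where $\eta>0$ is so small that the boxes
\[
B_m=\{x\mid \eps_m^{\alpha_j}\le x_j\le 2\eps_m^{\alpha_j}\text{ for all }j\}
\]
are pairwise disjoint and contained in $O$. They accumulate only at $o$. Given smooth functions $w_m$ on $\RR^n$ with support in $Y$, the formula
\begin{equation}\label{eq:packet}
w(x)=\sum_{m\ge1}w_m(\eps_m^{-\alpha_1}x_1,\dots,\eps_m^{-\alpha_n}x_n)\,
\exp\Bigl(ik\sum_j\eps_m^{-\beta_j}x_j\Bigr)
\end{equation}
defines a smooth function on $\Mo$ which vanishes outside the boxes.

\begin{definition}
The function \eqref{eq:packet} has \emph{symbol} $se_k\in V_k$ if for all $l\ge0$ and $C\in\RR$
\[
\Bigl\|w_m-\sum_{\gamma\le C}s_\gamma\eps_m^\gamma\Bigr\|_{C^l}=O(\eps_m^C)\qquad(m\to\infty).
\]
We denote by $W_k$ the space of functions \eqref{eq:packet} which have a symbol.
\end{definition}

If $s$ is nonzero of order $\gamma$, then
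\begin{equation}\label{eq:lead}
\|w_m\|_{C^0}\sim\|s_\gamma\|_{C^0}\,\eps_m^\gamma .
\end{equation}
Hence the symbol is unique, and it defines a linear map $\sigma:W_k\to V_k$.

\begin{proposition}\label{prop:symbol}
\begin{enumerate}
\item The map $\sigma:W_k\to V_k$ is surjective.
\item Let $w\in W_k$, $w'\in W_l$ and $f\in C^\infty(O)$. Then $ww'\in W_{k+l}$ and $fw,\partial_jw\in W_k$. Moreover
\[
\sigma(ww')=\sigma(w)\sigma(w'),\qquad\sigma(fw)=\hat f\sigma(w),\qquad\sigma(\partial_jw)=\partial_j\sigma(w).
\]
\item For $w\in W_k$ the conditions $\sigma(w)=0$, $w\in I$ and $w\in A$ are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $s\in\mathcal S$. Choose integers $l(m)\to\infty$ growing so slowly that, for large $m$,
\[
\sum_{\gamma\le l(m)}\|s_\gamma\|_{C^{l(m)}}\le\eps_m^{-1}.
\]
Put $w_m=\sum_{\gamma\le l(m)}s_\gamma\eps_m^\gamma$. Fix $l$ and $C$, and let $m$ be large. The terms with $C<\gamma\le C+1$ are finite in number and contribute $O(\eps_m^C)$ to the $C^l$-norm. The terms with $\gamma>C+1$ contribute at most $\eps_m^{C+1}\eps_m^{-1}$. So $w$ has symbol $se_k$.

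(2) Since the boxes are disjoint, the function $ww'$ has the form \eqref{eq:packet} with amplitudes $w_mw_m'$ and with $k+l$ in place of $k$. The amplitudes of $fw$ and of $\partial_jw$ are
\[
f(\eps_m^{\alpha_1}y_1,\dots,\eps_m^{\alpha_n}y_n)\,w_m
\qquad\text{and}\qquad
\eps_m^{-\alpha_j}\frac{\partial w_m}{\partial y_j}+ik\,\eps_m^{-\beta_j}w_m .
\]
Asymptotic expansions in all $C^l$-norms may be multiplied and differentiated. By Taylor's formula the first factor in the amplitude of $fw$ has, on $Y$, the expansion obtained by substitution in $\hat f$. Now compare with \eqref{eq:action}.

(3) On $B_m$ we have $\eps_m^{\alpha_1}\le|x|\le2\sqrt n\,\eps_m^{\min\alpha_j}$. Thus a function supported in the boxes is $O(|x|^C)$ for all $C$ if and only if its supremum on $B_m$ is $O(\eps_m^C)$ for all $C$.

If $\sigma(w)=0$, then by (2) all derivatives of $w$ have symbol zero. They are therefore $O(|x|^C)$ for all $C$, and $w\in I$. Conversely assume $w\in A$. As $w$ vanishes on the half ball $x_1<0$, it is flat at $o$. Then \eqref{eq:lead} shows that $\sigma(w)=0$.
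\end{proof}

\begin{corollary}\label{cor:embed}
The assignment $\sigma(w)\mapsto w+A$ is an embedding of $A$-modules $V_k\to Q$. Here $A$ acts on $V_k$ through $\Ah$.\qed
\end{corollary}

Below we fix $\kk$-linear sections $\lambda_k:V_k\to W_k$ of $\sigma$.

\section{Hochschild cohomology of smooth functions}

\subsection{The kernel of antisymmetrization}
Let $\Omega_{K/\kk(x)}$ be the module of K\"ahler differentials of $K$ over $\kk(x_1,\dots,x_n)$. Its dimension over $K$ is $\cont$. Indeed $K$ has cardinality $\cont$, and the series $\exp(ax_1)$, with $a$ running through a basis of $\RR$ over $\QQ$, are algebraically independent over $\kk(x_1,\dots,x_n)$.

\begin{theorem}\label{thm:hh}
Let $\kk$ be $\RR$ or $\CC$ and let $p\ge2$. Then the kernel of
\[
\Alt:\HH^p(A,A)\longrightarrow\XX^p(M)
\]
has dimension $2^\cont$ over $\kk$.
\end{theorem}

\begin{proof}
Consider the connecting homomorphism of \eqref{eq:Q},
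\[
\kappa:\HH^{p-1}(A,Q)\longrightarrow\HH^p(A,A).
\]
A cocycle representing a class in its image is the coboundary of a cochain with values in $C^\infty(\Mo)$. So it is killed by $\Alt$.

Let $u:\bigwedge_K^{p-1}\Omega_{K/\kk(x)}\to V_0$ be $K$-linear. Using Corollary \ref{cor:embed} we define $c_u\in C^{p-1}(A,Q)$ by
\[
c_u(f_1,\dots,f_{p-1})=u(d\hat f_1\wedge\dots\wedge d\hat f_{p-1}).
\]
This is an alternating multiderivation, and hence a cocycle. We claim that the linear map $u\mapsto\kappa[c_u]$ is injective.

Assume that $\kappa[c_u]=0$. Then $c_u$ lifts to a cocycle $c$ with values in $C^\infty(\Mo)$. By \S\ref{sec:cochains}, $X=\Alt c$ is a polyvector field on $\Mo$, and it reduces to $(p-1)!\,c_u$ modulo $A$. Its components near $o$ are the functions $X(x_{j_1},\dots,x_{j_{p-1}})$. These lie in $A$, since $dx_j=0$ in $\Omega_{K/\kk(x)}$. Thus $X$ extends smoothly to $M$, and $c_u=0$. The elements $d\hat f$ span $\Omega_{K/\kk(x)}$ over $K$, so $u=0$. This proves the claim.

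The space of maps $u$ is a product of $\cont$ copies of $V_0\neq0$. It has cardinality, and hence dimension, at least $2^\cont$. On the other hand $C^p(A,A)$ has cardinality $2^\cont$.
\end{proof}

\subsection{Manifolds as ringed spaces}
In \cite{LVdB} the Hochschild cohomology of a ringed space is defined as that of its abelian category of modules, which is computed from the injective objects.

\begin{corollary}\label{cor:ringed}
Let $M$ be compact. For every $p\ge2$ the Hochschild cohomology of the ringed space $(M,C^\infty_M)$ in degree $p$, in the sense of \cite{LVdB}, has dimension $2^\cont$.
\end{corollary}

\begin{proof}
By partitions of unity and compactness, $C^\infty_M$ is a small projective generator of the category of sheaves of $C^\infty_M$-modules. This category is therefore equivalent to $\Mod(A)$. By \cite[Cor.~6.9]{LVdB}, the Hochschild cohomology of the abelian category of modules over an algebra over a field is the Hochschild cohomology of the algebra. Now use Theorem \ref{thm:hh}.
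\end{proof}

\section{Deformations of differential fields}\label{sec:field}

In this section $\kk=\CC$. We fix a countable subfield $K_0\subset K$ which is stable under the $\partial_j$, and we put $\Omega=\Omega_{K/K_0}$. The Lie derivatives
\[
\partial_j(a\,db)=\partial_ja\,db+a\,d(\partial_jb)
\]
make $\Omega$ into a $D$-module \cite{Johnson}.

\subsection{First order deformations}

\begin{lemma}\label{lem:many}
The set $\Hom_D(\Omega,V_1)$ has cardinality at least $2^\cont$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:inj} it suffices to find a free $D$-submodule of rank $\cont$ in $\Omega$. Choose a countable subfield $F\subset\CC$ such that $K_0$ lies in the field of fractions of $F[[x_1,\dots,x_n]]$. Choose complex numbers $c_{a,\mu}$ which are algebraically independent over $F$, where $a$ runs through a set of cardinality $\cont$ and $\mu$ runs through the multi-indices. Put
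\[
\theta_a=\sum_\mu c_{a,\mu}x^\mu .
\]
We claim that the series $\partial^\nu\theta_a$ are algebraically independent over $K_0$.

Let $P$ be a polynomial with coefficients in $F[[x_1,\dots,x_n]]$, in variables indexed by finitely many $a$ and by $|\nu|\le L$. Assume that $P(\partial^\nu\theta_a)=0$. Each Taylor coefficient of the left hand side is a polynomial over $F$ in the $c_{a,\mu}$, and so it vanishes identically. Hence $P(\partial^\nu h_a)=0$ for all polynomials $h_a=\sum_{|\mu|\le L}h_{a,\mu}x^\mu$ with $h_{a,\mu}\in F$. The vector $(\partial^\nu h_a)_{|\nu|\le L}$ is obtained from $(h_{a,\mu})_{|\mu|\le L}$ by a triangular matrix over $K$ with diagonal entries $\nu!$. As this matrix is invertible and $F$ is infinite, $P=0$. This proves the claim.

Since the characteristic is zero, the elements $\partial^\nu d\theta_a=d(\partial^\nu\theta_a)$ are linearly independent over $K$. So the $d\theta_a$ generate a free $D$-module.
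\end{proof}

\subsection{Vanishing of the obstructions}
Consider the commutative ring
\[
E=K\times\prod_{k\ge1}V_k\,t^k ,
\]
where $t$ is a formal variable which records the degree. The $\partial_j$ act on $E$ termwise, as commuting derivations. Let $E_{\le k}$ be the quotient of $E$ by the ideal of terms of degree greater than $k$.

\begin{proposition}\label{prop:lift}
For every $u\in\Hom_D(\Omega,V_1)$ there is a ring homomorphism
\[
\varphi=\id+\sum_{k\ge1}t^k\varphi_k:K\longrightarrow E
\]
with $\varphi_1=u\circ d$ which commutes with all $\partial_j$ and which is the identity on $K_0$ and on $\CC$.
\end{proposition}

\begin{proof}
The map $\id+t\,u\circ d:K\to E_{\le1}$ is a homomorphism of $K_0$-algebras which commutes with the $\partial_j$. Let $k\ge2$, and assume that it has been extended to such a homomorphism $K\to E_{\le k-1}$. We lift the latter to $E_{\le k}$.

\begin{step}
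The kernel $V_kt^k$ of $E_{\le k}\to E_{\le k-1}$ has square zero. A field extension in characteristic zero is formally smooth \cite[Thm.~26.9]{Matsumura}. Hence there is a lift $\psi:K\to E_{\le k}$ as a homomorphism of $K_0$-algebras. Write
\[
\partial_j\psi-\psi\partial_j=t^k\omega_j .
\]
Then $\omega_j:K\to V_k$ is a derivation which vanishes on $K_0$. We view it as a $K$-linear map $\Omega\to V_k$. Since the $\partial_j$ commute, the double commutator $[\partial_l,[\partial_j,\psi]]$ is symmetric in $l$ and $j$. This gives
\begin{equation}\label{eq:closed}
\partial_l\omega_j-\omega_j\partial_l=\partial_j\omega_l-\omega_l\partial_j
\end{equation}
on exact differentials. Both sides are $K$-linear, so \eqref{eq:closed} holds on $\Omega$.
\end{step}

\begin{step}
Define operators on the $K$-vector space $V_k\oplus\Omega$ by
\[
\partial_j(v,\xi)=(\partial_jv+\omega_j(\xi),\,\partial_j\xi).
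\]
They satisfy the Leibniz rule, and they commute by \eqref{eq:closed}. We obtain an extension of $D$-modules of $\Omega$ by $V_k$, which splits by Proposition \ref{prop:inj}. A splitting has the form $\xi\mapsto(h(\xi),\xi)$, where $h:\Omega\to V_k$ is $K$-linear and
\[
\partial_jh+\omega_j=h\partial_j .
\]
Then $\psi+t^kh\circ d$ is a homomorphism of $K_0$-algebras which commutes with the $\partial_j$. This is the required lift.
\end{step}

Passing to the limit we obtain $\varphi$. For $c\in\CC$ and $k\ge1$ we have $\partial_1\varphi_k(c)=\varphi_k(\partial_1c)=0$. Thus $\varphi_k(c)=0$ by Lemma \ref{lem:elliptic}.
\end{proof}

\section{Discontinuous star products}

\subsection{Gluing}
Let $\star=\sum_r\hbar^rC_r$ be a differential star product. Suppose we are given linear maps $T_k:A\to C^\infty(\Mo)$ for $k\ge1$, and let $T_0$ be the inclusion. For $r\ge0$, $k\ge1$ and $f,g\in A$ put
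\begin{equation}\label{eq:Delta}
\Delta_{r,k}(f,g)=\sum_{a+b=k}C_r(T_af,T_bg)-T_kC_r(f,g)\in C^\infty(\Mo).
\end{equation}

\begin{lemma}\label{lem:glue}
Assume that for $k\ge1$ the map $T_k$ vanishes on $I$ and on $1$, and that all $\Delta_{r,k}$ take values in $I$. Let $N\ge1$. Then
\[
f\star'g=f\star g+\sum_{r\ge0,\;k\ge1}\hbar^{r+Nk}\Delta_{r,k}(f,g)
\]
is a star product. Its coefficients satisfy $C_r'=C_r$ for $r<N$ and $C_N'=C_N+\delta T_1$. It has the same Poisson bracket as $\star$, and it is commutative if $\star$ is.
\end{lemma}

\begin{proof}
The $\kk[[\hbar]]$-linear map
\[
T=\sum_{k\ge0}\hbar^{Nk}T_k:A[[\hbar]]\longrightarrow C^\infty(\Mo)[[\hbar]]
\]
is injective, because $T_0$ is. It fixes $1$ and every element of $I[[\hbar]]$. By definition
\[
f\star'g-f\star g=Tf\star Tg-T(f\star g),
\]
and this element lies in $I[[\hbar]]$. Applying $T$ we get
\[
T(f\star'g)=Tf\star Tg .
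\]
Hence $\star'$ is associative with unit $1$, and it is commutative if $\star$ is. Finally $\Delta_{0,1}=\delta T_1$. This cochain is symmetric, so it does not change the Poisson bracket even when $N=1$.
\end{proof}

\subsection{A criterion for inequivalence}
Fix $N\ge1$. Let $U:A\to C^\infty(\Mo)$ be a linear map such that $U(x_j)=0$ for all $j$ and such that $\delta U$ takes values in $A$. We say that a star product $\sum_r\hbar^rC'_r$ has \emph{defect} $U$ if the cochains $C'_r$ for $r<N$ and the cochain $C'_N-\delta U$ are continuous. Thus a continuous star product has defect $0$.

\begin{proposition}\label{prop:defect}
Let $\star'$ and $\star''$ be equivalent star products with defects $U'$ and $U''$. Then $U'-U''$ takes values in $A$.
\end{proposition}

\begin{proof}
Let $S=\id+\sum_{r\ge 1}\hbar^rS_r$ satisfy $S(f\star'g)=Sf\star''Sg$. Comparing coefficients of $\hbar^r$ we find
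\begin{equation}\label{eq:equiv}
C_r'-C_r''-\delta S_r=R_r ,
\end{equation}
where $R_r$ is a finite linear combination of compositions of the maps $S_a$, $C_a'$, $C_a''$ with $a<r$. By induction and Lemma \ref{lem:reg}(1), the maps $S_r$ with $r<N$ are continuous. Then $R_N$ is continuous, and \eqref{eq:equiv} for $r=N$ shows that
\[
\delta(U'-U''-S_N)
\]
is a continuous cochain with values in $A$. The map $U'-U''-S_N$ sends $x_j$ to $-S_N(x_j)\in A$. By Lemma \ref{lem:reg}(2) it takes values in $A$, and hence so does $U'-U''$.
\end{proof}

\subsection{Complex valued functions}
We can now prove the main result.

\begin{theorem}\label{thm:star}
Let $\kk=\CC$, let $\star$ be a differential star product on $M$ and let $N\ge1$. There is a family of $2^\cont$ star products with the following properties.
\begin{enumerate}
\item Each of them agrees with $\star$ modulo $\hbar^N$ and has the same Poisson bracket as $\star$.
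\item They are pairwise inequivalent.
\item None of them is isomorphic, as a $\CC[[\hbar]]$-algebra, to a continuous star product on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
On $O$ we may write each $C_r$ as a finite sum
\[
C_r(f,g)=\sum_{\mu,\nu}a_{r\mu\nu}\,\partial^\mu f\,\partial^\nu g .
\]
Let $K_0\subset K$ be the subfield generated over $\QQ$ by the $x_j$ and by all derivatives of the Taylor series $\hat a_{r\mu\nu}$. It is countable and stable under the $\partial_j$. For $u\in\Hom_D(\Omega,V_1)$ choose $\varphi$ as in Proposition \ref{prop:lift}, and put
\[
T_kf=\lambda_k\varphi_k(\hat f)\in W_k\qquad(k\ge1).
\]
These maps are $\CC$-linear. They vanish on $I$, on $1$ and on the $x_j$.

By Proposition \ref{prop:symbol}(2) the function $\Delta_{r,k}(f,g)$ lies in $W_k$, and its symbol is the coefficient of $t^k$ in
\[
\sum_{\mu,\nu}\hat a_{r\mu\nu}\,\partial^\mu\varphi(\hat f)\,\partial^\nu\varphi(\hat g)
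-\varphi\Bigl(\sum_{\mu,\nu}\hat a_{r\mu\nu}\,\partial^\mu\hat f\,\partial^\nu\hat g\Bigr).
\]
This expression is zero, since $\varphi$ is a homomorphism of $K_0$-algebras which commutes with the $\partial_j$. By Proposition \ref{prop:symbol}(3) we have $\Delta_{r,k}(f,g)\in I$. Lemma \ref{lem:glue} now gives a star product $\star_u$ which satisfies (1). It has defect
\[
U_u:f\longmapsto\lambda_1u(d\hat f).
\]

Assume that $\star_u$ and $\star_{u'}$ are equivalent. Then $U_u-U_{u'}$ takes values in $A$ by Proposition \ref{prop:defect}. By Proposition \ref{prop:symbol}(3) this means that $u(d\hat f)=u'(d\hat f)$ for all $f\in A$. The $d\hat f$ span $\Omega$ over $K$, so $u=u'$. In the same way, if $\star_u$ is equivalent to a continuous star product, then $U_u$ takes values in $A$ and $u=0$.

An isomorphism of $\CC[[\hbar]]$-algebras between two star products reduces modulo $\hbar$ to a $\CC$-algebra automorphism of $A$. Such an automorphism is induced by a diffeomorphism of $M$, and transport by a diffeomorphism preserves continuity. So a star product which is isomorphic to a continuous one is also equivalent to a continuous one.

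Hence the products $\star_u$ with $u\ne0$ satisfy (1), (2) and (3). By Lemma \ref{lem:many} there are at least $2^\cont$ of them.
\end{proof}

\begin{corollary}\label{cor:poisson}
Let $\pi$ be a Poisson structure on $M$. The star products on $C^\infty(M,\CC)[[\hbar]]$ with Poisson bracket $\pi$ form exactly $2^\cont$ equivalence classes, and $2^\cont$ of these classes contain no continuous star product.
\end{corollary}

\begin{proof}
By \cite{Kontsevich} every Poisson structure is the bracket of a differential star product. Apply Theorem \ref{thm:star} to it. For the upper bound, note that there are only $2^\cont$ sequences of cochains.
\end{proof}

\begin{remark}
The point $o$ and the ball $O$ were arbitrary. The difference $f\star_ug-f\star g$ is supported in $O$ and flat at $o$. It vanishes if $\hat f$ and $\hat g$ both lie in $K_0$, and we are free to enlarge $K_0$ by countably many elements. So we may require in Theorem \ref{thm:star} that the new products agree with $\star$ on any given countable set of functions.
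\end{remark}

\subsection{Real valued functions}

\begin{theorem}\label{thm:real}
Let $\kk=\RR$, let $N\ge1$, and let $\star$ be a differential star product which is the pointwise product on some nonempty open set. Then the conclusions of Theorem \ref{thm:star} hold over $\RR$. If $\star$ is commutative then the new products may be taken commutative.
\end{theorem}

\begin{proof}
Choose $o$ and $O$ such that $C_r$ vanishes on $O$ for all $r\ge1$. Fix a nonzero $v\in V_0$. Let $\Theta$ be a derivation of $K$ over $\RR(x_1,\dots,x_n)$. There are $2^\cont$ such derivations, since $\Omega_{K/\RR(x)}$ has dimension $\cont$. Put
\[
T_kf=\lambda_0\Bigl(\frac{\Theta^k(\hat f)}{k!}\,v^k\Bigr)\in W_0\qquad(k\ge1).
\]
These maps vanish on $I$, on $1$ and on the $x_j$. The function $\Delta_{0,k}(f,g)$ lies in $W_0$, and its symbol is zero by the Leibniz formula for $\Theta^k(\hat f\hat g)$. So it lies in $I$. For $r\ge1$ every term of \eqref{eq:Delta} is zero, because $C_r$ vanishes on $O$ and the $T_k$ with $k\ge1$ take values in functions supported in $O$.

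Lemma \ref{lem:glue} therefore gives a star product $\star_\Theta$ with defect $f\mapsto\lambda_0(\Theta(\hat f)v)$. A derivation of $K$ is determined by its restriction to $\Ah$, and $V_0$ is a vector space over $K$. We conclude with Propositions \ref{prop:defect} and \ref{prop:symbol}(3), exactly as in the proof of Theorem \ref{thm:star}.
\end{proof}

\begin{remark}\label{rem:real}
The proof of Theorem \ref{thm:star} depends on the fact that a product of wave packets with positive frequencies again has positive frequency. A real wave packet contains opposite frequencies, so its square has a non-oscillating part. That part lies in $V_0$, where Proposition \ref{prop:inj} does not apply. For this reason our argument does not produce real or Hermitian star products on symplectic manifolds, and we leave open whether all of these are equivalent to differential ones.
\end{remark}

\end{document}
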